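\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\wti}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Real}{Re}

\title{A short proof of the rigidity of projective area widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Martins and Wang that the four projective area widths of a Riemannian $RP^3$ coincide exactly for the surface Zoll metrics. The Zoll family is found inside a minimal set of area minimizers with the Borsuk-Ulam property. No sweepout is deformed and no min-max existence theorem is used.
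\end{abstract}

\maketitle

\section{Introduction}

Lusternik-Schnirelmann theory assigns three min-max lengths to a Riemannian $2$-sphere, and Mazzucchelli and Suhr \cite{MS} proved that they agree precisely when all geodesics are simple, closed and equally long. Ambrozio, Marques, and Neves \cite{AMN} found the analogue one dimension higher: the four spherical area widths of a Riemannian $S^3$ agree precisely when it carries a Zoll family of minimal $2$-spheres.

For a smooth metric $g$ on $RP^3$, the same authors considered the {\em projective area widths}
\[
\sigma_0:=\inf_{\Sigma\in\mc S}\Area(\Sigma),\qquad
\sigma_k:=\inf_{\Phi\in\mc P_k}\ \sup_{x}\ \Area(\Phi(x)),\quad 1\le k\le 3.
\]
Here $\mc S$ is the space of smoothly embedded projective planes and $\mc P_k$ is the set of $k$-sweepouts by such planes (see \S\ref{SS: widths}). The corresponding rigidity theorem was obtained independently by Wang \cite[Theorem 1.1]{Wang} and Martins \cite[Theorem C]{Martins}. Our purpose is to prove it more simply.

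\begin{theorem}\label{Thm: main}
The widths of $(RP^3,g)$ satisfy $\sigma_0=\sigma_1=\sigma_2=\sigma_3$ if and only if $g$ is a {\em surface Zoll metric}. This means that there are embedded minimal projective planes $\{\Sigma_a\}_{a\in\mb{RP}^3}$, called a {\em Zoll family}, such that
\begin{itemize}
\item[(i)] $\Sigma_a$ depends in a $C^1$ way on $a$ as a $C^{3,\alpha}$ embedded surface, for some $\alpha\in(0,1)$;
\item[(ii)] each $2$-plane $P\subset T_pRP^3$, $p\in RP^3$, is tangent at $p$ to $\Sigma_a$ for exactly one $a$.
\end{itemize}
\end{theorem}

\begin{remark}
As in \cite[\S4.1]{Wang}, condition (i) says that for $a$ near any $a_0$, $\Sigma_a$ is the graph of a normal section of $\Sigma_{a_0}$ which is a $C^1$ function of $a$ with values in $C^{3,\alpha}$. The derivative in $a$ is allowed to degenerate. The proof also covers the reading of (i) in terms of parameterized embeddings (Remark \ref{Rem: parameterized}). Non-round examples were constructed by Ambrozio and Guajardo \cite{AG}.
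\end{remark}

The main task is to produce the family from the equality of the widths. Both earlier proofs follow the scheme of \cite[\S6]{AMN}. An optimal sequence of $3$-sweepouts is pushed cell by cell into finite-dimensional charts, then moved away from the minimizers that do not lie in a $3$-parameter family of minimizers, and finally rebuilt out of minimal surfaces.

We use the sweepouts only once, to see that every odd map from the compact set of cooriented minimizers to $\mb R^3$ has a zero. Take a minimal compact symmetric subset with this property. It embeds locally in $\mb R^3$, and it must fill every chart, since otherwise we could retract it away from a missing point and make it smaller. So it is a closed $3$-manifold, and a covering argument turns it into a Zoll family.

Several ingredients are borrowed. The Borsuk-Ulam property of a critical set at a multiple min-max level is classical (see the theory of genus in \cite{Rab}). Passing to a minimal essential subset is the device by which Cantor manifolds are found in dimension theory \cite[Chapter VI]{HW}. The idea of puncturing a chart, which is applied to sweepouts there, and the final covering argument come from \cite[\S6]{AMN}. The charts come from the nodal argument of Cheng \cite{Cheng} and the reduction of White \cite{White}, as they do in \cite[\S2.1]{Wang}. What is new is to run the argument on the set of minimizers itself, which removes all the interpolation.

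For the converse, we check that a Zoll family is itself a $3$-sweepout and that it contains an area minimizer. This avoids the equivariant min-max and multiplicity one theorems used in \cite{Wang}. The second fact is the uniqueness theorem of G\'alvez and Mira \cite{GM}, which both earlier proofs quote. That theorem assumes that the family is $C^3$ as a function of the tangent plane, whereas (i) and (ii) directly give only continuity. We therefore prove the version we need in Section \ref{S: uniqueness}. For families that are smooth in the sense of \cite{Martins}, that section can be replaced by the citation, and the proof ends with Section \ref{S: rigidity}.

Besides standard elliptic theory, we rely on the convergence of minimizing sequences (Theorem \ref{Thm: MSY}), on Allard's theorem, and on the fact that a closed $3$-manifold with fundamental group $\mb Z_2$ is diffeomorphic to $\mb{RP}^3$ (Perelman; see \cite[Corollary 0.2]{MT}). As in \cite{Wang}, the last fact serves only to identify the parameter space.

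\section{Preliminaries}

Let $\pi:S^3\to RP^3$ be the double cover with the lifted metric, and let $g_-$ be its deck transformation. Every $\Sigma\in\mc S$ is one-sided because $RP^3$ is orientable. An orientation-reversing loop in $\Sigma$ thus has odd intersection number with $\Sigma$ and is not contractible in $RP^3$. Hence $\wti\Sigma:=\pi^{-1}(\Sigma)$ is a sphere, and $g_-$ exchanges its two sides. We use the following notation:
\begin{itemize}
\item $\wh{\mc S}\subset L^1(S^3)$ is the set of {\em cooriented planes}, that is, of functions $s$ equal to $1$ on one side of some $\wti\Sigma$ and to $-1$ on the other side;
\item $\Sigma(s)$ and $\wti\Sigma(s)$ are the plane and the sphere of $s$, and $\nu_s$ is the unit normal of $\wti\Sigma(s)$ pointing into $\{s=1\}$;
\item $\mc M:=\{s\in\wh{\mc S}:\Area(\Sigma(s))=\sigma_0\}$, with the $L^1$ topology.
\end{itemize}
The two coorientations of a plane are $s$ and $-s$. A map $f$ on a symmetric subset of $L^1(S^3)$ is {\em odd} if $f(-s)=-f(s)$. A function $\phi$ on $\wti\Sigma$ is {\em odd} if $\phi\circ g_-=-\phi$. Odd functions correspond to normal vector fields of $\Sigma$.

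We use the unique continuation theorem \cite{Aronszajn} in the following form. A nonzero solution of a linear homogeneous second order elliptic equation with smooth coefficients on a connected surface vanishes to finite order at every point. Its leading Taylor polynomial at a point is then harmonic for the principal part at that point.

\subsection{Sweepouts and area minimizers}\label{SS: widths}
Fix $\Sigma_0\in\mc S$. The space of mod $2$ cycles $\Sigma_0+\bd U$ in $RP^3$ is doubly covered by the contractible space of mod $2$ $3$-chains $U$, and the class $\bar\lambda$ of this cover generates its first $\mb Z_2$-cohomology \cite[\S5]{MN}. A continuous map $\Phi:X\to\mc S$ on a finite simplicial complex is a {\em $k$-sweepout} if $\Phi^*\bar\lambda^k\ne0$. Clearly $\sigma_0\le\sigma_1\le\sigma_2\le\sigma_3$.

Choose a coorientation $s_0$ of $\Sigma_0$. The two chains with $\Sigma=\Sigma_0+\bd U$ are $U=\pi(\{s\neq s_0\})$, where $s$ is either coorientation of $\Sigma$. Therefore $\Phi^*\bar\lambda\in H^1(X;\mb Z_2)$ is the class of the double cover
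\begin{equation}\label{Eq: cover}
\wh X:=\{(x,s)\in X\times\wh{\mc S}:\Sigma(s)=\Phi(x)\}\longrightarrow X.
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{MSY}, \cite[proof of Proposition 5]{BBEN}}]\label{Thm: MSY}
If $\Sigma_i\in\mc S$ and $\Area(\Sigma_i)\to\sigma_0$, then the area measures of a subsequence converge weakly to the area measure of a minimal $\Sigma\in\mc S$ with $\Area(\Sigma)=\sigma_0$.
\end{theorem}

To be precise, \cite{BBEN} shows that the limit is a sum of embedded minimal surfaces with multiplicities, one of which lies in $\mc S$. That one already has area at least $\sigma_0$, so it is the whole limit.

\begin{lemma}\label{Lem: compact}
If $s_i\in\wh{\mc S}$ and $\Area(\Sigma(s_i))\to\sigma_0$, then a subsequence converges in $L^1$ to a point of $\mc M$. In particular, $\mc M$ is compact. Moreover, convergence in $\mc M$ implies smooth convergence of the cooriented surfaces.
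\end{lemma}

\begin{proof}
Pass to a subsequence with a limit $\Sigma$ as in Theorem \ref{Thm: MSY}. The $s_i$ are bounded in $BV$, so we may assume that $s_i\to s$ in $L^1$, where $|s|=1$ and $s\circ g_-=-s$. On compact subsets of $S^3\setminus\wti\Sigma$ the total variation of $s_i$ tends to zero. Hence $s$ is constant on each side of $\wti\Sigma$, and it is a coorientation of $\Sigma$. If $s_i\in\mc M$, the surfaces are minimal and converge with multiplicity one, so they converge smoothly by Allard's theorem \cite{Allard}.
\end{proof}

\subsection{Variations of an area minimizer}
For a minimal sphere in $S^3$ with unit normal $\nu$, let $H(u)$ be the mean curvature of the normal graph of a small function $u$. We choose its sign so that its linearization is the Jacobi operator $L=\Delta+q$, where $q=|A|^2+\Ric(\nu,\nu)$. For $s\in\mc M$, let $K_s$ be the space of odd solutions of $L\phi=0$ on $\wti\Sigma(s)$.

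\begin{proposition}\label{Prop: nodal}
For $s\in\mc M$ and $x\in\wti\Sigma(s)$, the map $\phi\mapsto(\phi(x),d\phi(x))$ is injective on $K_s$. In particular, $\dim K_s\le3$.
\end{proposition}

\begin{proof}
Since $\Sigma(s)$ minimizes area, the form $B(\psi,\psi)=\int|\nabla\psi|^2-q\psi^2$ is nonnegative on odd functions. Let $0\neq\phi\in K_s$, and let $\Omega$ be a component of $\{\phi>0\}$. Set $\psi=\phi$ on $\Omega\cup g_-\Omega$ and $\psi=0$ elsewhere. Then $\psi$ is odd and Lipschitz, and $B(\psi,\psi)=B(\phi,\psi)=0$. So $\psi$ minimizes $B$ among odd functions, which gives $L\psi=0$. By unique continuation $\psi=\phi$. Thus both $\{\phi>0\}$ and $\{\phi<0\}$ are connected.

If $\phi(x)=0$ and $d\phi(x)=0$, the leading Taylor polynomial of $\phi$ at $x$ is harmonic of degree at least $2$. There are then four short segments issuing from $x$ on which $\phi$ has alternating signs. Joining the two positive ones within $\{\phi>0\}$ gives a Jordan curve on the sphere that separates the two negative ones. This is a contradiction.
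\end{proof}

\begin{proposition}\label{Prop: chart}
For $s\in\mc M$, there are odd functions $u_z$ on $\wti\Sigma(s)$, defined for small $z\in K_s$, such that
\begin{itemize}
\item[(i)] $u_z(x)$ is smooth in $(z,x)$, $u_0=0$, and $\frac{d}{dt}|_{t=0}\,u_{t\phi}=\phi$ for $\phi\in K_s$;
\item[(ii)] there is a continuous injection $j$ of a neighborhood of $s$ in $\mc M$ into $K_s$, with $j(s)=0$, such that $\wti\Sigma(s')$ is the graph of $u_{j(s')}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Pi$ be the $L^2$ projection onto $K_s$. The map $u\mapsto H(u)+\Pi u$ takes small odd $C^{2,\alpha}$ functions to odd $C^{0,\alpha}$ functions, and its derivative $L+\Pi$ at $0$ is invertible. Let $u_z$ be the small solution of $H(u)+\Pi u=z$. The inverse function theorem and elliptic regularity give (i). By Lemma \ref{Lem: compact}, for $s'\in\mc M$ near $s$ the sphere $\wti\Sigma(s')$ is the graph of a small odd function $u$, which determines $s'$ and depends continuously on it. Since $H(u)=0$, we have $u=u_{\Pi u}$. So $j(s'):=\Pi u$ satisfies (ii).
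\end{proof}

\subsection{Zoll families}\label{SS: Zoll}
Let $\{\Sigma_a\}$ be a Zoll family. By elliptic estimates, its members are smooth and vary continuously in the smooth topology. Every tangent plane of $S^3$ is tangent to exactly one $\wti\Sigma_a$, and by compactness $a$ depends continuously on the plane. The following version of the G\'alvez-Mira theorem is proved in Section \ref{S: uniqueness}.

\begin{theorem}\label{Thm: uniqueness}
If $\{\Sigma_a\}$ is a Zoll family, then every smooth embedded minimal $2$-sphere in $S^3$ is one of the $\wti\Sigma_a$.
\end{theorem}

\section{Rigidity for the projective area widths}\label{S: rigidity}

\begin{definition}
A compact set $Y=-Y\subset\mc M$ is {\em essential} if every continuous odd map $Y\to\mb R^3$ has a zero.
\end{definition}

The empty set is not essential. Note also that a continuous odd map $Y\to\mb R^3$ extends to a continuous odd map on $L^1(S^3)$: take the odd part of a Tietze extension.

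\begin{proof}[Proof of Theorem \ref{Thm: main}]
{\bf Part I.} Suppose that $\{\Sigma_a\}$ is a Zoll family.

By the first variation formula, all its members have the same area $W$. Fix $p\in S^3$ and take a path of unit vectors $\nu_t\in T_pS^3$ with $\nu_1=-\nu_0$. The members tangent to $\nu_t^\perp$ form a loop, and $\nu_t$ coorients them continuously. The coorientation is reversed along this loop, so the cover \eqref{Eq: cover} of $X=\mb{RP}^3$ is nontrivial. Its class is then the generator of $H^1(\mb{RP}^3;\mb Z_2)$, whose cube is nonzero. Hence the family is a $3$-sweepout and $\sigma_3\le W$. An area minimizer exists by Theorem \ref{Thm: MSY} and belongs to the family by Theorem \ref{Thm: uniqueness}. So $\sigma_0=W$, and the four widths are equal.

\medskip
\noindent{\bf Part II.} Suppose that $\sigma_0=\sigma_3$.

\medskip
\noindent{\bf Step 1.} {\it $\mc M$ is essential.}

Let $f:\mc M\to\mb R^3$ be continuous and odd, and extend it to $L^1(S^3)$ as above. Choose $3$-sweepouts $\Phi_i:X_i\to\mc S$ whose maximal areas tend to $\sigma_0$. If $(x,s)\mapsto f(s)$ had no zero on $\wh X_i$, it would induce a map $X_i\to\mb{RP}^2$ that pulls the generator of $H^1(\mb{RP}^2;\mb Z_2)$ back to $\Phi_i^*\bar\lambda$. This would force $\Phi_i^*\bar\lambda^3=0$. Hence there are $s_i\in\wh{\mc S}$ with $f(s_i)=0$ and $\Area(\Sigma(s_i))\to\sigma_0$. By Lemma \ref{Lem: compact}, they accumulate at a zero of $f$ in $\mc M$.

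\medskip
\noindent{\bf Step 2.} {\it There is an essential set $Y$ with the following property. If $j$ is a continuous injection of a neighborhood of a point $s$ in $Y$ into $\mb R^3$, then its image contains a ball centered at $j(s)$.}

The intersection of a chain of essential sets is essential. Indeed, extend an odd map from the intersection to $L^1(S^3)$. Its zero set meets every set of the chain, and hence meets the intersection by compactness. By Zorn's lemma, there is a minimal essential set $Y$.

Restrict $j$ to a compact neighborhood $N$ of $s$ in $Y$ with $N\cap(-N)=\emptyset$, so that $j$ is a homeomorphism onto $j(N)$. Choose an open ball $B$ centered at $j(s)$ so small that $j^{-1}(\overline B)$ lies in the interior of $N$, and put $U:=j^{-1}(B)$. By minimality, there is a continuous odd map
\[
f:Y\setminus(U\cup-U)\to\mb R^3\setminus\{0\}.
\]
The map $f\circ j^{-1}$ on the closed subset $j(N)\cap\bd B$ of the $2$-sphere $\bd B$ extends to a map $h:\bd B\to\mb R^3\setminus\{0\}$. To see this, take a Tietze extension, approximate it by a smooth map that misses $0$ (possible since $2<3$), and interpolate between the two near the closed subset.

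Suppose that some $b\in B$ is not in $j(N)$, and let $\rho:\overline B\setminus\{b\}\to\bd B$ be the radial retraction from $b$. Extend $f$ by $h\circ\rho\circ j$ on $j^{-1}(\overline B)$, and by oddness on $-j^{-1}(\overline B)$. The definitions agree where they overlap, so we obtain a continuous odd map on $Y$ without zeros. This contradiction shows that $B\subset j(N)$.

\medskip
\noindent{\bf Step 3.} {\it $Y$ is a closed smooth $3$-manifold, and it has a component $Y_0$ with $Y_0=-Y_0$.}

Given $s\in Y$, regard $K_s$ as a subspace of $\mb R^3$ by Proposition \ref{Prop: nodal}, and apply Step 2 to the map $j$ of Proposition \ref{Prop: chart}. We find that $\dim K_s=3$, and that a neighborhood of $s$ in $Y$ consists exactly of the graphs of $u_z$ with $z$ in a small ball of $K_s$. The transition maps between these charts are smooth, since $u_z(x)$ is smooth in $(z,x)$ and $j$ is a linear projection of the graph function. The involution $s\mapsto-s$ is smooth and free. If no component of $Y$ were symmetric, there would be a locally constant odd map $Y\to\mb R^3\setminus\{0\}$.

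\medskip
\noindent{\bf Step 4.} {\it The planes parameterized by $Y_0/\pm$ form a Zoll family.}

The set $E:=\{(s,x):s\in Y_0,\ x\in\wti\Sigma(s)\}$ is a smooth $S^2$-bundle over $Y_0$, hence a closed connected $5$-manifold. Consider the map to the unit tangent bundle
\[
\tau:E\to US^3\cong S^3\times S^2,\qquad \tau(s,x):=(x,\nu_s(x)).
\]
In the chart at $s$ and in normal graph coordinates, $\tau$ reads $(z,y)\mapsto(y,u_z(y),du_z(y))$. Its differential at $(0,x)$ is $(\phi,v)\mapsto(v,\phi(x),d\phi(x))$, which is invertible by Proposition \ref{Prop: nodal}. So $\tau$ is a covering map. Since $US^3$ is simply connected, $\tau$ is a diffeomorphism.

It follows that $E$ is simply connected, and so is $Y_0$. Thus $Y_0/\pm$ is a closed $3$-manifold with fundamental group $\mb Z_2$, and is diffeomorphic to $\mb{RP}^3$. It parameterizes minimal projective planes, and they satisfy (i) by Proposition \ref{Prop: chart}. Finally, given a tangent plane of $RP^3$, lift it to $S^3$ and choose a unit normal $(x,\nu)$ of the lift. A member of the family is tangent to the plane exactly when one of its coorientations $s$ has $\tau(s,x)=(x,\nu)$. Since $\tau$ is bijective, (ii) holds.
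\end{proof}

\begin{remark}\label{Rem: parameterized}
The family just constructed is smooth, and it can be given by one smooth map $\mb{RP}^3\times RP^2\to RP^3$. Indeed, by Proposition \ref{Prop: nodal}, $x\mapsto\{\phi\in K_s:\phi(x)=0\}$ is a local diffeomorphism, hence a diffeomorphism, from $\Sigma(s)$ to the projective plane of $2$-planes in $K_s=T_sY_0$. This trivializes the bundle of surfaces over the parallelizable manifold $Y_0/\pm$. In the other direction, Part I and Section \ref{S: uniqueness} use (i) only through the $C^1$ dependence of the $2$-jet of $\Sigma_a$ on $a$ and on the point, which holds for parameterized embeddings as well.
\end{remark}

\section{Minimal spheres under a surface Zoll metric}\label{S: uniqueness}

This section proves Theorem \ref{Thm: uniqueness} and does not depend on Section \ref{S: rigidity}. As in \cite{GM}, we compare the second fundamental form of a minimal sphere with that of the tangent member of the family, and apply Hopf's index argument. The difference of the two forms is only known to be continuous, so we first perturb the sphere to make it differentiable at its zeros. We use the following notation:
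\begin{itemize}
\item $G$ is the $5$-manifold of unoriented tangent $2$-planes of $S^3$;
\item $J\to G$ is the rank $2$ bundle of traceless symmetric bilinear forms on $P$ with values in $P^\perp$, so that $J$ is the $7$-manifold of $2$-jets of minimal surfaces;
\item $\gamma_S:S\to J$ is the traceless second fundamental form of a surface $S$;
\item $\mc I:=\{(a,x):x\in\wti\Sigma_a\}$, $\ \mc T(a,x):=T_x\wti\Sigma_a\in G$, and $\iota(a,x):=\gamma_{\wti\Sigma_a}(x)\in J$.
\end{itemize}
By (i), $\mc I$ is a compact $C^1$ manifold of dimension $5$, and $\mc T$ and $\iota$ are $C^1$. By (ii), $\mc T$ is a homeomorphism. So $\beta:=\iota\circ\mc T^{-1}$ is a continuous section of $J$, and every surface $S$ carries the continuous traceless form
\[
Q_S(x):=\gamma_S(x)-\beta(T_xS).
\]

The perturbations come from the following Runge property, proved by the duality argument of Lax \cite{Lax} and Malgrange \cite{Malgrange}.

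\begin{lemma}\label{Lem: Runge}
Let $\Sigma\subset S^3$ be a minimal sphere, $D\subset\Sigma$ a nonempty open set, and $x\in\Sigma\setminus\overline D$. Every $2$-jet at $x$ satisfying $L\phi(x)=0$ is the jet of some $\phi\in C^\infty(\Sigma)$ with $L\phi\in C_c^\infty(D)$.
\end{lemma}

\begin{proof}
Let $\ell$ be a linear functional on $2$-jets at $x$ that annihilates all such functions. We must show that $\ell$ is a multiple of $\phi\mapsto L\phi(x)$. Since $\ell$ annihilates $\ker L$, we have $\ell=Lw$ for a distribution $w$. If $f\in C_c^\infty(D)$ is orthogonal to $\ker L$, then $f=L\phi$ for some $\phi$, and $w(f)=\ell(\phi)=0$. Hence $w$ agrees on $D$ with an element of $\ker L$, and after subtracting this element, $w=0$ on $D$. By unique continuation on $\Sigma\setminus\{x\}$, $w$ is supported at $x$. As $L$ is elliptic and $Lw$ has order at most $2$, $w$ is a multiple of the Dirac mass.
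\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: uniqueness}]
Suppose that the embedded minimal sphere $\Sigma\subset S^3$ is not one of the $\wti\Sigma_a$.

\medskip
\noindent{\bf Step 1.} {\it $Q_\Sigma$ does not vanish identically.}

Near $x\in\Sigma$, the member tangent to $\Sigma$ at $x$ is the normal graph over $\Sigma$ of a function $F_x$. For $x$ near a given point, these functions are defined on a common disk and depend continuously on $x$ in $C^\infty$. Both $0$ and $F_x$ solve the minimal surface equation, so $F_x$ solves a linear elliptic equation with principal part $\Delta_\Sigma$ at $x$. Since $\Sigma$ is not a member, unique continuation shows that $F_x$ vanishes at $x$ to a finite order $k(x)\ge2$, with harmonic leading term. Let $k$ be the least value of $k(x)$, attained at $x_0$. By upper semicontinuity, $k(x)=k$ near $x_0$. If $k=2$, then $Q_\Sigma(x_0)\neq0$.

Suppose that $k\ge3$. Choose a complex coordinate $z$ centered at $x_0$ in which the leading term of $F_{x_0}$ is $\Real z^k$. By Taylor's formula, as $r\to0$,
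\[
e_r(\zeta):=\big(r^{-k}F_{-r\zeta}(0),\ 2r^{1-k}\bd_zF_{-r\zeta}(0)\big)\longrightarrow e(\zeta):=\big(\Real\zeta^k,\ k\zeta^{k-1}\big)\in\mb R\times\mb C,
\]
locally uniformly in $\zeta\in\mb C$. Let $\omega:=\exp(2\pi i/(k-1))\neq1$, and take $\zeta_0\neq0$ with $\Real((1-\omega)\zeta_0^k)=0$. The sheets of $e$ near $\zeta_0$ and $\omega\zeta_0$ are graphs over the same open subset of $\mb C$, and their heights differ by $\Real((1-\omega)\zeta^k)$. So they cross transversally. By degree theory, a transversal crossing survives small continuous perturbations. For small $r$, we therefore have $e_r(\zeta)=e_r(\zeta')$ for some $\zeta$ near $\zeta_0$ and $\zeta'$ near $\omega\zeta_0$.

Put $x:=-r\zeta$ and $x':=-r\zeta'$, so that $x\ne x'$. The graphs of $F_x$ and $F_{x'}$ are tangent over $0$, so $F_x=F_{x'}$ by (ii). In particular, $dF_x(x')=0$. But Taylor's formula at $x$ gives $|dF_x(x')|\ge c|x'-x|^{k-1}>0$ for small $r$, a contradiction.

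\medskip
\noindent{\bf Step 2.} {\it There is a sphere $S$ such that, near every zero of $Q_S$, $S$ is minimal and $\gamma_S$ is transversal to $\iota$.}

By Step 1, we can choose a compact neighborhood $N$ of the zero set of $Q_\Sigma$ and an open disk $D$ with $\overline D\cap N=\emptyset$. Take a finite-dimensional space $V\subset C_c^\infty(D)$ so large that
\begin{itemize}
\item no nonzero element of $\ker L$ is orthogonal to $V$;
\item at every $x\in N$, the functions in $L^{-1}(V)$ realize all $2$-jets with $L\phi(x)=0$.
\end{itemize}
This is possible by unique continuation, Lemma \ref{Lem: Runge} and the compactness of $N$. By the first property and the implicit function theorem, the small $u\in C^{3,\alpha}(\Sigma)$ with $H(u)\in V$ form a finite-dimensional manifold $\mc U$ with tangent space $L^{-1}(V)$ at $0$. Their graphs $S_u$ are smooth, and are minimal outside the part over $D$. Let $\Gamma(u,y)\in J$ be the $2$-jet of $S_u$ over $y\in N$.

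After shrinking $\mc U$, all zeros of $Q_{S_u}$ lie over the interior $N^\circ$, and by the second property $\Gamma:\mc U\times N^\circ\to J$ is a submersion. Therefore
\[
\{(u,y,\xi)\in\mc U\times N^\circ\times\mc I:\Gamma(u,y)=\iota(\xi)\}
\]
is a $C^1$ manifold of dimension $\dim\mc U+2+5-7=\dim\mc U$. Sard's theorem holds for $C^1$ maps between manifolds of equal dimension, so the projection to $\mc U$ has a regular value $u$. Then $S:=S_u$ has the required property.

\medskip
\noindent{\bf Step 3.} {\it Every zero of $Q_S$ is isolated, and the eigenlines of $Q_S$ have index $-1/2$ there.}

Let $Q_S(x)=0$, so that $\gamma_S(x)=\iota(\xi)$ for some $\xi=(a,x)$. By transversality and a dimension count,
\[
\Lambda:T_xS\oplus T_\xi\mc I\to T_{\iota(\xi)}J,\qquad \Lambda(v,\eta):=d\gamma_S(v)-d\iota(\eta),
\]
is an isomorphism. Near $x$, $S$ is the graph over $\wti\Sigma_a$ of a function whose $2$-jet vanishes at $x$. Let $C$ be its third derivative at $x$. This is a symmetric $3$-tensor, and it is traceless because both surfaces are minimal. For $v\in T_xS=T_x\wti\Sigma_a$, let $\hat v\in T_\xi\mc I$ be the corresponding vector tangent to $\{a\}\times\wti\Sigma_a$. Then $\Lambda(v,\hat v)$ is tangent to the fiber of $J\to G$, and
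\begin{equation}\label{Eq: cubic}
\Lambda(v,\hat v)=C(v,\cdot,\cdot).
\end{equation}
Since $\Lambda$ is injective, $C\neq0$ and these vectors fill the $2$-dimensional tangent space of the fiber.

If $d\mc T(\eta)=0$, then $d\iota(\eta)$ is tangent to the fiber, so $d\iota(\eta)=\Lambda(v,\hat v)$ for some $v$. This says that $\Lambda(v,\hat v+\eta)=0$, whence $v=0$ and $\eta=0$. Thus $\mc T$ is a local $C^1$ diffeomorphism at $\xi$, and $Q_S$ is $C^1$ near $x$. The derivative of $y\mapsto T_yS$ at $x$ is $v\mapsto d\mc T(\hat v)$, so \eqref{Eq: cubic} gives
\[
dQ_S(v)=d\gamma_S(v)-d\beta(d\mc T(\hat v))=\Lambda(v,\hat v)=C(v,\cdot,\cdot).
\]
In a conformal coordinate $z$ centered at $x$, we have $C=\Real(c\,dz^3)$ with $c\ne0$. Hence $Q_S=\Real\big((cz+o(|z|))\,dz^2\big)$, which proves the assertion.

\medskip
Fix a unit normal of $S$. The eigenlines of $Q_S$ with positive eigenvalue now form a continuous line field on a sphere with finitely many singularities, all of negative index. This contradicts the Poincar\'e-Hopf theorem.
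\end{proof}

\begin{thebibliography}{99}

\bibitem{Allard} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{AG} L. Ambrozio and D. Guajardo, \emph{Equivariant constructions of spheres with Zoll families of minimal spheres}, arXiv:2501.16032.

\bibitem{AMN} L. Ambrozio, F. C. Marques, and A. Neves, \emph{Rigidity theorems for the area widths of Riemannian manifolds}, arXiv:2408.14375.

\bibitem{Aronszajn} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

\bibitem{BBEN} H. Bray, S. Brendle, M. Eichmair, and A. Neves, \emph{Area-minimizing projective planes in 3-manifolds}, Comm. Pure Appl. Math. \textbf{63} (2010), 1237--1247.

\bibitem{Cheng} S. Y. Cheng, \emph{Eigenfunctions and nodal sets}, Comment. Math. Helv. \textbf{51} (1976), 43--55.

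\bibitem{GM} J. A. G\'alvez and P. Mira, \emph{Uniqueness of immersed spheres in three-manifolds}, J. Differential Geom. \textbf{116} (2020), 459--480.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem{Lax} P. D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. \textbf{9} (1956), 747--766.

\bibitem{Malgrange} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier \textbf{6} (1955--56), 271--355.

\bibitem{MN} F. C. Marques and A. Neves, \emph{Morse index of multiplicity one min-max minimal hypersurfaces}, Adv. Math. \textbf{378} (2021), Paper No. 107527.

\bibitem{Martins} G. Martins, \emph{Topological and spectral rigidity of hypersurface Zoll manifolds}, arXiv:2609.20689.

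\bibitem{MS} M. Mazzucchelli and S. Suhr, \emph{A characterization of Zoll Riemannian metrics on the 2-sphere}, Bull. Lond. Math. Soc. \textbf{50} (2018), 997--1006.

\bibitem{MSY} W. Meeks, L. Simon, and S.-T. Yau, \emph{Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature}, Ann. of Math. (2) \textbf{116} (1982), 621--659.

\bibitem{MT} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Mathematics Monographs 3, Amer. Math. Soc., 2007.

\bibitem{Rab} P. H. Rabinowitz, \emph{Minimax methods in critical point theory with applications to differential equations}, CBMS Regional Conference Series 65, Amer. Math. Soc., 1986.

\bibitem{Wang} T. Wang, \emph{Rigidity of projective area widths and a weighted Crofton formula on $RP^3$}, arXiv:2609.28310.

\bibitem{White} B. White, \emph{The space of minimal submanifolds for varying Riemannian metrics}, Indiana Univ. Math. J. \textbf{40} (1991), 161--200.

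\end{thebibliography}

\end{document}
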